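\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\brac}[1]{\left( #1\right)}
\numberwithin{equation}{section}

\begin{document}
\title{Large sets whose sumsets contain only bounded subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that for every $\theta>0$ there are sets $A\subset\bbf_p^n$ of size at least $p^{(1-\theta)n}$ such that every affine subspace in $A+A$ has dimension $O(\theta^{-2})$. This determines the densities at which, in a problem of Green, a sumset is forced to contain subspaces of unbounded dimension. We also construct sets of size $N^{1-\theta}$, both in $\bbf_p^n$ and in $\{1,\ldots,N\}$, whose sumset contains no sum of three large sets.
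\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime and $0<\alpha\leq1$. We write $D_p(n,\alpha)$ for the largest integer $D$ such that, whenever $A\subset\bbf_p^n$ has at least $\alpha p^n$ elements, the sumset
\[A+A=\{a+a' : a,a'\in A\}\]
contains an affine subspace of dimension $D$. The problem of estimating this function was posed, for $p=2$, by Green \cite[Problem 9.2]{greensurvey}, and it reappears in his list \cite{greenlist}. In this paper we prove an upper bound which improves on the known examples as soon as $\alpha\to0$, and which decides exactly when $D_p(n,\alpha)$ tends to infinity. We then use the same construction to exclude a much wider class of configurations from a sumset, both in $\bbf_p^n$ and in the integers. Logarithms are to base $2$ unless another base is shown.

The problem has its origin in a theorem of Bourgain \cite{bourgain}, who found long arithmetic progressions in $A+A$ for any $A\subset\{1,\ldots,N\}$ of fixed positive density. Green \cite{greenaps} raised their length to $\exp(c(\log N)^{1/2})$, and Ruzsa \cite{ruzsa2}, using his niveau sets \cite{ruzsa1}, showed that the exponent cannot exceed $2/3$. In the finite field setting Green \cite{greensurvey} proved that $D_2(n,\alpha)\gg\alpha^2n$ and Sanders \cite{sanders} that $D_2(n,\alpha)\gg\alpha n$, for $n$ large in terms of $\alpha$. Related bounds were obtained by almost-periodicity in \cite{cls} and \cite{brtw}.

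The best upper bound that we know of in the literature comes from the finite field form of Ruzsa's example, a Hamming ball in $\bbf_2^n$ (see \cite[Theorem 9.4]{greensurvey}). If $A$ is the ball of radius $n/2-r$ then the largest affine subspace in $A+A$ has dimension $n-2r$, and so for $2^{-n}\leq\alpha\leq1/4$ one has
\begin{equation}\label{ball}
D_2(n,\alpha)\leq n-c\sqrt{n\log(1/\alpha)}.
\end{equation}
When $\alpha=2^{-\theta n}$ with $\theta$ small, the sumset of this ball still contains a subspace of dimension $(1-O(\sqrt{\theta}))n$, and the sumset of a random set is the whole space. One might therefore expect a subspace of linear dimension to be forced even at this density. Our first result shows that nothing of the kind is true.

\begin{theorem}\label{mainthm1}
There are absolute constants $c,C>0$ with the following property. Let $p$ be a prime, $n\geq 1024$ and $0<\alpha\leq2^{-12}$. Then
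\begin{equation}\label{sparse}
D_p(n,\alpha)\leq C+C\brac{\frac{n}{\log(1/\alpha)}}^2,
\end{equation}
and if $\log(1/\alpha)\leq\sqrt n$ then
\begin{equation}\label{dense}
D_p(n,\alpha)\leq n-c\sqrt{n}\,\log(1/\alpha).
\end{equation}
\end{theorem}

Comparing \eqref{dense} with \eqref{ball}, we see that Hamming balls are far from extremal once $\alpha$ is small. By \eqref{sparse} the guaranteed dimension is $o(n)$ whenever $\log(1/\alpha)/\sqrt n\to\infty$. Together with a pigeonhole argument for the lower bound, Theorem \ref{mainthm1} gives the following.

\begin{corollary}\label{threshold}
Fix a prime $p$. If $0<\theta\leq1/4$ and $n$ is sufficiently large then
\[\lfloor\log_p(1/4\theta)\rfloor\leq D_p(n,p^{-\theta n})\ll\theta^{-2}.\]
In particular, $D_p(n,\alpha_n)\to\infty$ if and only if $\log(1/\alpha_n)=o(n)$.
\end{corollary}

For $p=2$ the condition $\log(1/\alpha_n)=o(n)$ already forces subspaces of unbounded dimension in $A$ itself, by the usual density form of Hilbert's cube lemma. Thus passing to the sumset does not move the threshold at all. This should be set against the polynomial Bogolyubov conjecture, which predicts a subspace of codimension $O(\log(1/\alpha))$ in the $h$-fold sumset of $A\subset\bbf_2^n$ for some fixed $h$, and hence one of dimension $(1-O(\theta))n$ at density $2^{-\theta n}$. We refer to \cite{fei} and \cite{hkl} for recent progress on that conjecture. Our construction is special to two summands and does not bear on it.

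In the integers, sets of polynomial density were studied by Croot, Ruzsa and Schoen \cite{crs}. They showed that there are arbitrarily large $N$ and sets $A\subset\{1,\ldots,N\}$ of size $N^{1-\theta}$ for which the progressions in $A+A$ have length bounded in terms of $\theta$. Corollary \ref{threshold} is the finite field analogue of this. Our second result contains the qualitative form of both statements.

\begin{theorem}\label{mainthm2}
Let $0<\theta<1$, and let $\Omega$ be either $\{1,\ldots,N\}\subset\bbz$ or the group $\bbf_p^n$, in which case we put $N=p^n$. There is a set $A\subset\Omega$ with $\abs{A}\geq N^{1-\theta}$ such that $A+A$ contains no set of the form
\[B_1+B_2+B_3\quad\text{with}\quad\abs{B_1},\abs{B_2},\abs{B_3}\geq K.\]
Here $K$ is an integer depending only on $\theta$ and, in the second case, on $p$.
\end{theorem}

Long progressions, subspaces of large dimension and Hilbert cubes with many distinct generators are all sums of three large sets, so Theorem \ref{mainthm2} excludes them simultaneously. The number three clearly cannot be reduced. The theorem also implies a statistical version of itself.

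\begin{corollary}\label{robust}
Let $A$ and $K$ be as in Theorem \ref{mainthm2}. If $b_1,b_2,b_3$ are chosen independently and uniformly from any three finite sets of size at least $M$, then
\[\bbp(b_1+b_2+b_3\in A+A)\leq(3K^2/M)^{1/K^3}.\]
\end{corollary}

Chattopadhyay and Liao \cite{chattliao} proved that a sum of two independent sources in $\bbf_2^n$ with small doubling is statistically close to a mixture of affine sources of nearly the same entropy. Corollary \ref{robust} shows that a sum of two sources of entropy $(1-\theta)n$ can be at distance $1-o(1)$ from every mixture of affine sources whose entropy tends to infinity.

We do not determine the order of $D_p(n,p^{-\theta n})$ as $\theta\to0$. Nor do we answer the question, recorded in \cite{odonnell}, of whether codimension $O(\sqrt n)$ can always be achieved when $\alpha$ is fixed. By \eqref{dense}, the implied constant would have to be $\gg\log(1/\alpha)$.

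The idea of the construction is as follows. A niveau set in $\bbf_p^b$ has constant density, and its sumset contains no affine subspace of codimension less than about $\sqrt b$. A Cartesian product of $m$ niveau sets therefore forces codimension $m\sqrt b$ at a cost of $2^{O(m)}$ in the density. Similar products appear, for other purposes, in \cite{greenkane} and \cite{hkl}. A product occupies $mb$ dimensions, however, and so gives nothing beyond \eqref{ball}. We instead pull the $m$ sets back to $\bbf_p^n$ along random linear maps, taking $mb$ much larger than $n$. The cost in density is unchanged, and the codimensions continue to add, up to a constant factor, until the space is exhausted.

Section \ref{notation} fixes notation and records three standard lemmas. The two ingredients, niveau sets and random homomorphisms, are treated in Sections \ref{niveau} and \ref{random}. In Section \ref{intersection} we put them together and prove all of our results in $\bbf_p^n$, and in Section \ref{integercase} we supply the additional step needed for the integers.

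\section{Notation and preliminaries}\label{notation}
Let $\bbt=\bbr/\bbz$. Throughout, $H$ denotes either $\bbt$ or its subgroup of prime order $p$, and we identify the latter with $\bbf_p$. We write $\mu$ for the Haar probability measure on $H^b$, and take Fourier transforms and convolutions with respect to $\mu$. For a set $\Gamma$ of characters of $H^b$, we let $\Gamma^\perp$ be the subgroup on which all of them are trivial. Implied constants are absolute.

For $s\in H^b$ we put
\[\omega(s)=\sum_{j=1}^b\abs{\sin\pi s_j}.\]
Then $\omega(s+s')\leq\omega(s)+\omega(s')$, and $\omega(s)$ is at most the number of non-zero coordinates of $s$.

We divide $H^b$ into finitely many \emph{cells}. If $H$ is finite the cells are the points, and if $H=\bbt$ they are the half-open cubes of the grid of side $1/(10b)$. In either case
\begin{equation}\label{cell}
\omega(x-y)\leq\pi/10<1/3\quad\text{whenever $x$ and $y$ lie in the same cell.}
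\end{equation}
We denote the number of cells by $R$; it depends only on $H$ and $b$. A set $Y\subset H^b$ is called \emph{$\delta$-thin} if it is contained in a union of cells of total measure less than $\delta$.

The first lemma says that a Hamming ball meets every coset of small codimension. This fact underlies \eqref{ball}, and a version for tori was used by Katznelson \cite{katznelson}.

\begin{lemma}\label{hamming}
If $\Gamma$ is a set of at most $r$ characters of $H^b$ then every coset of $\Gamma^\perp$ contains a point with at most $r$ non-zero coordinates.
\end{lemma}
\begin{proof}
Over any field, the column space of a matrix $T$ with at most $r$ rows is spanned by at most $r$ of its columns. So for every vector $x$ there is a vector $y$, with at most $r$ non-zero coordinates, such that $Ty=Tx$. If $H=\bbf_p$ we apply this to the matrix whose rows represent the elements of $\Gamma$. If $H=\bbt$ these rows are integer vectors; we lift $x$ to $\bbr^b$, find $y$ over $\bbr$, and reduce it modulo $1$.
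\end{proof}

The next lemma is proved by the argument of Bogolyubov \cite{bogolyubov}.

\begin{lemma}\label{bog}
If $X_1,X_2,X_3\subset H^b$ each have measure at least $\delta>0$ then $X_1+X_2+X_3$ contains a coset of $\Gamma^\perp$ for some $\Gamma$ with $\abs{\Gamma}\leq4\delta^{-6}$.
\end{lemma}
\begin{proof}
Let $\Gamma=\{\gamma : \lvert\widehat{1_{X_1}}(\gamma)\rvert\geq\delta^3/2\}$. This set contains the trivial character and is closed under conjugation, and $\abs{\Gamma}\leq4\delta^{-6}$ by Parseval's identity. The function $f=1_{X_1}\ast1_{X_2}\ast1_{X_3}$ is continuous and has an absolutely convergent Fourier series. Let $g=\sum_{\gamma\in\Gamma}\widehat f(\gamma)\gamma$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[\|f-g\|_\infty\leq\frac{\delta^3}{2}\sum_\gamma\lvert\widehat{1_{X_2}}(\gamma)\rvert\lvert\widehat{1_{X_3}}(\gamma)\rvert\leq\frac{\delta^3}{2}.\]
Now $g$ is real and has mean at least $\delta^3$, so $g(x_0)\geq\delta^3$ for some $x_0$. Since $g$ is constant on $x_0+\Gamma^\perp$, the function $f$ is positive on this coset, which therefore lies in $X_1+X_2+X_3$.
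\end{proof}

Finally we record the lower bound needed for Corollary \ref{threshold}. It is a pigeonhole argument of the kind used for progressions in \cite{crs}.

\begin{lemma}\label{lower}
If $u\geq1$ is an integer and $\alpha^{2p^u}\geq p^{u-n}$ then $D_p(n,\alpha)\geq u$.
\end{lemma}
\begin{proof}
Let $A\subset\bbf_p^n$ have density at least $\alpha$. By averaging there is an $x$ such that $A'=A\cap(x-A)$ has density at least $\alpha^2$, and then $x+A'-A'\subset A+A$. In the group of all functions $\bbf_p^u\to\bbf_p^n$, those taking values in $A'$ have density at least $\alpha^{2p^u}$. The linear maps form a subgroup of order $p^{nu}$, so some coset of this subgroup contains at least $\alpha^{2p^u}p^{nu}\geq p^up^{n(u-1)}$ such functions. Subtracting one of them from each gives as many linear maps with image in $A'-A'$. Fewer than $p^up^{n(u-1)}$ linear maps have a non-trivial kernel, so one of ours is injective.
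\end{proof}

\section{Niveau sets}\label{niveau}
Our building block is a set $Q\subset H^b$ whose measure is bounded below by an absolute constant, but whose sumset misses a large ball for $\omega$. The construction is Ruzsa's \cite{ruzsa1,ruzsa2}. We give a proof which works uniformly in $H$.

\begin{lemma}\label{ruzsa}
Let $k\geq1$ be an integer and $b=128k^2$. There are a closed set $Q\subset H^b$ with $\mu(Q)\geq2^{-12}$ and a point $w\in H^b$ such that
\[\omega(s-w)\geq k\quad\text{for all }s\in Q+Q.\]
\end{lemma}
\begin{proof}
Let $F(x)=\sum_{j=1}^b\cos2\pi x_j$. Under $\mu$ the summands are independent, with mean $0$ and variance $\sigma^2\in\{1/2,1\}$, and their fourth moments are at most $\sigma^2\leq3\sigma^4$. Hence $Z=F/(\sigma\sqrt b)$ satisfies $\bbe Z=0$, $\bbe Z^2=1$ and $\bbe Z^4\leq3$. H\"older's inequality gives $\bbe\abs{Z}\geq3^{-1/2}$, and so by the Cauchy--Schwarz inequality
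\[\frac14\leq\frac12\bbe\abs{Z}=\bbe\max(Z,0)\leq\frac18+\bbp(Z\geq1/8)^{1/2}.\]
The same holds for $-Z$. Since $\sigma\sqrt b\geq8k$, each of the sets
\[P^+=\{x : F(x)\geq k\}\quad\text{and}\quad P^-=\{x : F(x)\leq-k\}\]
has measure at least $2^{-6}$. If $x\in P^+$ and $y\in P^-$ then
\[2k\leq\sum_{j=1}^b(\cos2\pi x_j-\cos2\pi y_j)\leq2\sum_{j=1}^b\abs{\sin\pi(x_j+y_j)}=2\omega(x+y).\]
By averaging, we can choose $w$ so that $Q=P^+\cap(P^-+w)$ has measure at least $2^{-12}$. As $Q+Q-w\subset P^++P^-$, the lemma follows.
\end{proof}

We now describe the structures that this missing ball excludes. What matters in both parts of the next theorem is that the conclusion becomes stronger as $k$ grows, while the lower bound for $\mu(Q)$ stays the same.

\begin{theorem}\label{local}
Let $k$, $b$ and $Q$ be as in Lemma \ref{ruzsa}, and let $S$ be any translate of $Q+Q$.
\begin{enumerate}
\item If $H=\bbf_p$ then every affine subspace contained in $S$ has codimension at least $k$ in $\bbf_p^b$.
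\item If $\delta>0$ satisfies $k\geq4\delta^{-6}+1$, and $Y_1+Y_2+Y_3\subset S$, then at least one of $Y_1,Y_2,Y_3$ is $\delta$-thin.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{ruzsa} there is a point $z$ such that $\omega(s-z)\geq k$ for all $s\in S$. If $V$ is an affine subspace of codimension less than $k$ then, by Lemma \ref{hamming}, some point of $V-z$ has fewer than $k$ non-zero coordinates. Hence $V\not\subset S$, which proves (1).

For (2), let $X_j$ be the union of the cells which meet $Y_j$, and suppose that $\mu(X_j)\geq\delta$ for $j=1,2,3$. By Lemmas \ref{bog} and \ref{hamming} there are $x_j\in X_j$ such that $x_1+x_2+x_3-z$ has at most $4\delta^{-6}\leq k-1$ non-zero coordinates. Choose $y_j\in Y_j$ in the same cell as $x_j$. By \eqref{cell},
\[\omega(y_1+y_2+y_3-z)<\omega(x_1+x_2+x_3-z)+1\leq k.\]
Thus $y_1+y_2+y_3\notin S$, which is a contradiction.
\end{proof}

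\section{Random homomorphisms}\label{random}
Theorem \ref{local} shows that if a homomorphism sends a subspace, or a sum of three sets, into a translate of $Q+Q$ then it must compress that subspace, or one of those sets. We now find short lists of homomorphisms which cannot all do this at once.

For subspaces, such a list is known as a lossy rank condenser, and the union bound below is the standard proof that these exist; see Forbes and Guruswami \cite{forbesguruswami}.

\begin{lemma}\label{condenser}
Let $k,m\geq1$ be integers and $b=128k^2$. Suppose that $u$ is an integer with $2b\leq u\leq n$ and $mk\geq4(n-u)$. Then there are linear maps $\phi_1,\ldots,\phi_m:\bbf_p^n\to\bbf_p^b$ such that, for every subspace $U\subset\bbf_p^n$ of dimension $u$, some $\phi_i(U)$ has codimension less than $k$.
\end{lemma}
\begin{proof}
Choose the maps independently and uniformly at random, and fix $U$. If $\phi_i(U)$ has codimension at least $k$ then it is annihilated by $k$ linearly independent functionals. There are at most $p^{kb}$ choices for these, and each choice annihilates $\phi_i(U)$ with probability $p^{-ku}$. So the event has probability at most $p^{-k(u-b)}\leq p^{-ku/2}$ for each $i$. The number of choices for $U$ is
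\[\prod_{j=1}^u\frac{p^{n-u+j}-1}{p^j-1}\leq p^{u(n-u)}\prod_{j\geq1}(1-2^{-j})^{-1}<4p^{u(n-u)}.\]
The probability that the conclusion fails is therefore less than
\[4p^{u(n-u)-mku/2}\leq4p^{-mku/4}<1,\]
since $u\geq256$.
\end{proof}

There are too many arbitrary sets for the same union bound to apply to them. Instead we shall find in every large set a tuple of bounded length whose image behaves like a sample of independent points. We state the lemma in a form which covers both $\bbf_p^n$ and $\bbz$. Recall that $R$ is the number of cells in $H^b$.

\begin{lemma}\label{disperser}
Let $0<\delta\leq1/4$ and $t=R+3$. Let $G$ be an abelian group and let $\mathcal{T}\subset G^t$ be a family of at most $M^t$ tuples. Suppose that $\phi:G\to H^b$ is a random homomorphism such that
\begin{equation}\label{indep}
\bbp\bigl(\phi(x_1),\ldots,\phi(x_t)\in E\bigr)\leq(2\delta)^t
\end{equation}
whenever $(x_1,\ldots,x_t)\in\mathcal{T}$ and $E$ is a union of cells with $\mu(E)<\delta$. If $m\geq1$ is an integer with $(4\delta)^{m/3}M<1$, then there are homomorphisms $\phi_1,\ldots,\phi_m:G\to H^b$ such that, for every tuple in $\mathcal{T}$, the set $\{\phi_i(x_1),\ldots,\phi_i(x_t)\}$ is $\delta$-thin for fewer than $m/3$ values of $i$.
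\end{lemma}
\begin{proof}
Let $\phi_1,\ldots,\phi_m$ be independent copies of $\phi$, and fix a tuple in $\mathcal{T}$. There are $2^R$ unions of cells, so its image under a given $\phi_i$ is $\delta$-thin with probability at most $2^R(2\delta)^t\leq1$. The probability that this happens for at least $m/3$ values of $i$ is at most
\[2^m\brac{2^R(2\delta)^t}^{m/3}=\brac{2^{R+3}(2\delta)^t}^{m/3}=(4\delta)^{tm/3}.\]
Summing over $\mathcal{T}$ gives at most $((4\delta)^{m/3}M)^t<1$.
\end{proof}

\section{Intersecting niveau sets}\label{intersection}
We now take $A$ to be an intersection of preimages of translates of $Q$. The homomorphisms that we use satisfy many linear relations with one another, but by choosing the translates at random we can ensure that this costs nothing in the size of $A$.

\begin{lemma}\label{intersect}
Let $Q\subset H^b$ be as in Lemma \ref{ruzsa}, let $\Omega$ be a finite subset of an abelian group $G$, and let $\phi_1,\ldots,\phi_m:G\to H^b$ be homomorphisms. Then there is a set $A\subset\Omega$ with $\abs{A}\geq2^{-12m}\abs{\Omega}$ such that each $\phi_i(A+A)$ is contained in a translate of $Q+Q$.
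\end{lemma}
\begin{proof}
Choose $z_1,\ldots,z_m\in H^b$ independently and uniformly, and put
\[A=\{x\in\Omega : \phi_i(x)\in Q+z_i\text{ for }1\leq i\leq m\}.\]
Then $\phi_i(A+A)\subset Q+Q+2z_i$. Each $x\in\Omega$ lies in $A$ with probability $\mu(Q)^m\geq2^{-12m}$, so $A$ is large enough for some choice of the $z_i$.
\end{proof}

We shall deduce Theorem \ref{mainthm1} from the following more precise statement.

\begin{theorem}\label{big}
Let $k,m,u$ be positive integers with $256k^2\leq u\leq n$ and $mk\geq4(n-u)$. Then there is a set $A\subset\bbf_p^n$ of density at least $2^{-12m}$ such that $A+A$ contains no affine subspace of dimension $u$.
\end{theorem}
\begin{proof}
Let $H=\bbf_p$ and $b=128k^2$. Take the maps $\phi_i$ given by Lemma \ref{condenser}, and let $A$ be given by Lemma \ref{intersect} with $\Omega=\bbf_p^n$. Suppose that $v+U\subset A+A$, where $U$ is a subspace of dimension $u$. For each $i$ the affine subspace $\phi_i(v)+\phi_i(U)$ lies in a translate of $Q+Q$, so by Theorem \ref{local}(1) it has codimension at least $k$. This contradicts the choice of the $\phi_i$.
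\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm1}]
Write $D=D_p(n,\alpha)$ and $d=\log(1/\alpha)\geq12$. Suppose first that $D\geq256$, and let
\[k=\lfloor\sqrt D/16\rfloor\geq\sqrt D/32\quad\text{and}\quad m=\lfloor d/12\rfloor\geq d/24.\]
Then $256k^2\leq D$ and $2^{-12m}\geq\alpha$. By the definition of $D$, the conclusion of Theorem \ref{big} is false for $u=D$, and so $mk<4(n-D)$. We have shown that
\begin{equation}\label{master}
D<256\quad\text{or}\quad D+2^{-12}d\sqrt D\leq n.
\end{equation}
This gives \eqref{sparse} with $C=2^{24}$. Now suppose that $d\leq\sqrt n$. If $D\geq n/4$ then $D\geq256$, and \eqref{master} gives $D\leq n-2^{-13}d\sqrt n$. If $D<n/4$ the same inequality is trivial. Thus \eqref{dense} holds with $c=2^{-13}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
The upper bound follows from \eqref{sparse}, since $\log(1/\alpha)\geq\theta n$ when $\alpha=p^{-\theta n}$. If $u=\lfloor\log_p(1/4\theta)\rfloor\geq1$ and $n\geq2u$ then $\alpha^{2p^u}\geq p^{-n/2}\geq p^{u-n}$, so the lower bound follows from Lemma \ref{lower}. The last assertion follows from these two bounds, because $D_p(n,\alpha)$ is non-decreasing in $\alpha$.
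\end{proof}

For Theorem \ref{mainthm2} we use the same parameters in both settings. We may assume that $N\geq2^{12/\theta}$, since smaller values of $N$ are covered by taking $A=\Omega$ and $K>2^{1+12/\theta}$. Put
\begin{equation}\label{params}
\begin{gathered}
\delta=2^{-100/\theta},\qquad k=\lceil4\delta^{-6}\rceil+1,\qquad b=128k^2,\\
t=R+3,\qquad m=\lfloor\theta\log N/12\rfloor.
\end{gathered}
\end{equation}
Only $m$ depends on $N$. Since $4\delta\leq2^{-98/\theta}$ and $m\geq\theta\log N/24$, we have
\begin{equation}\label{check}
2^{-12m}N\geq N^{1-\theta}\quad\text{and}\quad(4\delta)^{m/3}\leq N^{-4/3}<\frac{1}{2N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm2} for $\Omega=\bbf_p^n$]
Let $H=\bbf_p$, let $\mathcal{T}$ be the family of linearly independent $t$-tuples in $\bbf_p^n$, and let $\phi:\bbf_p^n\to\bbf_p^b$ be a uniformly random linear map. The image of a tuple in $\mathcal{T}$ consists of $t$ independent uniform points, so \eqref{indep} holds. By \eqref{check} we may apply Lemma \ref{disperser} with $M=N$ to obtain $\phi_1,\ldots,\phi_m$, and then Lemma \ref{intersect} provides a set $A$ with $\abs{A}\geq N^{1-\theta}$.

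Suppose that $B_1+B_2+B_3\subset A+A$, where each $B_j$ has at least $p^t$ elements. For every $i$ the set $\phi_i(B_1)+\phi_i(B_2)+\phi_i(B_3)$ lies in a translate of $Q+Q$, so by Theorem \ref{local}(2) one of its summands is $\delta$-thin. Hence there is a $j$ such that $\phi_i(B_j)$ is $\delta$-thin for at least $m/3$ values of $i$. But $B_j$ contains $t$ linearly independent vectors, and a subset of a $\delta$-thin set is $\delta$-thin. This contradicts the choice of the $\phi_i$, so any $K\geq p^t$ will do.
\end{proof}

The deduction of Corollary \ref{robust} is the usual counting of complete tripartite hypergraphs, and is the same in both settings.

\begin{proof}[Proof of Corollary \ref{robust}]
Let $\epsilon$ be the probability in question. Draw $K$ independent uniform samples from each of the three sets. By Jensen's inequality, applied once for each set, the probability that all $K^3$ of the resulting sums lie in $A+A$ is at least $\epsilon^{K^3}$. By Theorem \ref{mainthm2} this can happen only if two samples from the same set coincide, which has probability at most $3K^2/M$.
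\end{proof}

\section{The integer case}\label{integercase}
It remains to prove Theorem \ref{mainthm2} for $\Omega=\{1,\ldots,N\}$. We take $H=\bbt$, and our random homomorphism is $\phi(x)=x\xi$ with $\xi$ uniform in $\bbt^b$. Sections \ref{niveau} and \ref{random} were written so as to include this case, and all that is missing is a substitute for linear independence.

For an integer $L\geq1$, we call integers $x_1,\ldots,x_t$ \emph{$L$-independent} if the only solution of $c_1x_1+\cdots+c_tx_t=0$ in integers with $\abs{c_j}\leq L$ is the zero solution.

\begin{lemma}\label{greedy}
Any set $B$ of at least $(2L+1)^t$ integers contains $t$ elements which are $L$-independent.
\end{lemma}
\begin{proof}
If not, let $x_1,\ldots,x_r$ be a maximal $L$-independent sequence in $B$, so that $0\leq r<t$. Every $x\in B$ then satisfies $cx=c_1x_1+\cdots+c_rx_r$ for some integers $1\leq c\leq L$ and $\abs{c_j}\leq L$. It follows that $\abs{B}\leq L(2L+1)^r<(2L+1)^t$.
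\end{proof}

\begin{lemma}\label{weyl}
There is an $L$, depending only on $b$ and $\delta$, such that \eqref{indep} holds for $\phi(x)=x\xi$ whenever $x_1,\ldots,x_t$ are $L$-independent and $E\subset\bbt^b$ is a union of cells with $\mu(E)<\delta$.
\end{lemma}
\begin{proof}
The boundary of $E$ has measure zero, so there is a continuous function $h\geq1_E$ with integral at most $3\delta/2$. Approximate $h$ uniformly to within $\delta/4$ by a real trigonometric polynomial, and add $\delta/4$. This gives a trigonometric polynomial $g\geq1_E$ with $\widehat g(0)\leq2\delta$. There are only finitely many sets $E$, so we may choose $L\geq1$ such that the frequencies of all these polynomials lie in $[-L,L]^b$. Then
\[\bbp(x_1\xi,\ldots,x_t\xi\in E)\leq\bbe\prod_{j=1}^tg(x_j\xi)=\sum_{\substack{\gamma_1,\ldots,\gamma_t\in\bbz^b\\x_1\gamma_1+\cdots+x_t\gamma_t=0}}\ \prod_{j=1}^t\widehat g(\gamma_j).\]
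Applying $L$-independence in each of the $b$ coordinates, we see that only the term $\gamma_1=\cdots=\gamma_t=0$ contributes, and it is at most $(2\delta)^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2} for $\Omega=\{1,\ldots,N\}$]
Take the parameters \eqref{params}, and let $L$ be given by Lemma \ref{weyl}. Both $t$ and $L$ depend only on $\theta$. Let $\mathcal{T}$ be the family of $L$-independent $t$-tuples in $\{1,\ldots,2N\}$. By Lemma \ref{weyl} and \eqref{check} we may apply Lemma \ref{disperser} with $G=\bbz$ and $M=2N$ to obtain $\phi_1,\ldots,\phi_m$. Lemma \ref{intersect} then provides $A\subset\{1,\ldots,N\}$ with $\abs{A}\geq N^{1-\theta}$.

Suppose that $B_1+B_2+B_3\subset A+A$, where each $B_j$ has at least $(2L+1)^t$ elements. Each $B_j$ has diameter less than $2N$, and so has a translate $B_j'\subset\{1,\ldots,2N\}$. The set $B_1'+B_2'+B_3'$ lies in a translate of $A+A$, and hence its image under every $\phi_i$ lies in a translate of $Q+Q$. By Theorem \ref{local}(2) there is a $j$ such that $\phi_i(B_j')$ is $\delta$-thin for at least $m/3$ values of $i$. By Lemma \ref{greedy}, however, $B_j'$ contains a tuple from $\mathcal{T}$, which contradicts the choice of the $\phi_i$. Thus any $K\geq(2L+1)^t$ will do.
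\end{proof}

\end{document}
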